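\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Th}{\Theta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Hs}{H^{string}}
\newcommand{\Zs}{Z^{string}}
\newcommand{\ZRT}{Z_{RT}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Vect}{\mathcal{V}ec}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
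\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Sk}{Sk}

\begin{document}

\title{String-net model of non-semisimple Reshetikhin--Turaev theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that string nets colored by a spherical finite tensor category, not
necessarily semisimple, define a 3-dimensional TQFT with Wilson lines, and that
this TQFT is isomorphic to the non-semisimple Reshetikhin--Turaev theory of the
Drinfeld center. Surfaces with boundary and cobordisms with corners are also
treated.
\end{abstract}

\maketitle

\section*{Introduction}

A spherical fusion category $\A$ gives rise to two 3-dimensional TQFTs: the
Turaev--Viro state sum, and the Reshetikhin--Turaev theory of the Drinfeld
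center $\C=Z(\A)$. They are isomorphic \cite{TVi,Bal}. Kirillov \cite{Kir}
identified their state spaces, including those of surfaces with points marked
by objects of $\C$, with spaces of string nets, and Bartlett \cite{Bar}
described the operators of cobordisms in the same language. If $\A$ is finite
and spherical but not semisimple, the state sum is no longer available, while
the other two constructions survive. Costantino, Geer, Patureau-Mirand and
Virelizier \cite{CGPV} used string nets with a projective edge to define a TQFT
on cobordisms without Wilson lines in which every component has nonempty
incoming boundary. De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel
\cite{DGGPR} defined a Reshetikhin--Turaev theory for every non-semisimple
modular category, and in particular for $\C$.

In this paper we prove that these two theories are the same. More precisely,
for any spherical finite tensor category, in any characteristic, we extend the
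string-net theory to all admissible cobordisms with $\C$-colored Wilson lines,
and we construct a canonical isomorphism of the resulting TQFT with the theory
of \cite{DGGPR} (Theorem~\ref{t:main}). We then extend the isomorphism to
surfaces with boundary, and show that it respects gluing along circles and
cobordisms with corners (Theorem~\ref{t:main2}). Neither sphericality nor the
admissibility condition can be dropped (Remark~\ref{r:sharp}).

Two parts of this statement were known. M\"uller, Schweigert, Woike and Yang
\cite{MSWY} proved the 2-dimensional part: string nets give Lyubashenko's
modular functor of $\C$ (their theorem also covers non-spherical categories).
Bridges, Cui and Geer \cite{BCG}, generalizing a result of Reina \cite{Rei} for
Hopf algebras, recently compared the invariants of closed 3-manifolds, and
defined for this purpose string-net invariants of $\C$-colored graphs in closed
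3-manifolds. Our theorem adds the operators of all admissible cobordisms. It
is not a formal consequence of these results, since in the non-semisimple case
an unmarked surface is not dualizable, and its state space need not be spanned
by undecorated 3-manifolds. We use neither result in the proof. Runkel and Wang
\cite{RW} have built a third, open-closed, theory from $\A$ and expect it to
agree with both \cite{CGPV} and \cite{DGGPR}. Our theorem shows that these two
expectations are equivalent on the common domain of the three theories; we do
not prove either of them.

The proof requires no surgery computations. Ribbon graphs in $\Si\times I$ act
on both state spaces of a surface $\Si$, and a handlebody bounded by $\Si$
gives an isomorphism between the two actions. By Schur's lemma, it depends on
the handlebody only through a scalar, and an argument on the torus shows that
this scalar, as well as the framing anomaly, is trivial. Each handle attachment
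can then be checked in a handlebody adapted to it. The combination of a natural
map with a dimension count goes back to \cite{TVi}. The idea of controlling
mapping class groups through the action of skeins on a handlebody appears in
\cite{Rob} and, for non-semisimple categories, in \cite{BW}.

\subsection*{Notation}
We work over an algebraically closed field $\kk$ of arbitrary characteristic,
and $\Vect$ is the category of $\kk$-vector spaces. Manifolds are smooth,
compact and oriented, and diffeomorphisms preserve orientation. The cylinder
$\Si\times[0,1]$ has the product orientation, and diagrams of graphs in it are
drawn as seen from $\Si\times\{1\}$. Morphisms are read from bottom to top.

\section{Finite spherical categories: an overview}\label{s:cat}

Throughout the paper, $\A$ is a \emph{spherical finite tensor category}, that
is, a pivotal finite tensor category with a nonzero two-sided modified trace
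$\mt$ on its projective objects. Such a category is unimodular, and $\mt$ is
non-degenerate \cite{GKP,SS}. We take the pivotal structure to be strict.
Recall that projective objects are closed under duals and under tensoring with
arbitrary objects.

For projective $W$, let $x_i\in\Hom(\one,W)$ and $x^i\in\Hom(W,\one)$ be bases
such that $\mt_W(x_ix^j)=\de_{ij}$. Put
$$
\Omega_W=\sum_i x_i\otimes x^i,\qquad \Lambda_W=\sum_i x_ix^i\in\End(W).
$$
The element $\Omega_W$ is natural in $W$ and compatible with duality. If $W$ is
the projective cover $P_\one$ of $\one$, it consists of a single term:
$\Omega_{P_\one}=\eta\otimes\varepsilon$.

Fix a projective generator $G$. By \cite{CGPV}, for every projective $W$ there
is a \emph{chromatic map} $c_W\in\End(G\otimes W)$, satisfying
$$
(\id_X\otimes\ev_G\otimes\id_W)(\Lambda_{X\otimes G^*}\otimes c_W)
(\id_X\otimes\widetilde{\coev}_G\otimes\id_W)=\id_{X\otimes W}
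$$
for all $X$. For $X=\one$ this says that, with $\Omega_G=\sum x_i\otimes x^i$,
\begin{equation}\label{e:chromatic}
\sum_i(x^i\otimes\id_W)\,c_W\,(x_i\otimes\id_W)=\id_W .
\end{equation}

We will often use the following fact about coends (cf.\ \cite[Section
5.1]{KL}). If a bilinear functor $B(V',V)$ on a finite category is
contravariant in $V'$, and covariant and right exact in $V$, then
$\int^VB(V,V)$ is the quotient of $B(G,G)$ by the dinaturality relations for
$\End(G)$. In particular, such coends are preserved by right exact functors.

Let $\C=Z(\A)$, with half-braidings $\sigma_{Y,V}\colon Y\otimes V\to V\otimes
Y$. With the pivotal structure inherited from $\A$, it is a modular category,
i.e.\ a factorizable finite ribbon category \cite{Sh2}. Consequently, the coend
$L=\int^{Y\in\C}Y^*\otimes Y$ is isomorphic to $L^*$. The forgetful functor
$F\colon\C\to\A$, which we sometimes omit from formulas, has a left adjoint
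$I$, and
$$
FI(X)=\int^{V\in\A}V^*\otimes X\otimes V
$$
(see \cite{BV}). We denote the structure maps of this coend by $i_V$; the unit
of the adjunction is $u=i_\one$. For $Y\in\C$, let
$a_V=(\ev_V\otimes\id)(\id\otimes\sigma_{Y,V})\colon V^*\otimes Y\otimes V\to
Y$. For $Y=I(X)$ one has
\begin{equation}\label{e:action}
a_V\circ(\id\otimes i_W\otimes\id)=i_{W\otimes V}.
\end{equation}
Since $\A$ is unimodular, $I$ is also right adjoint to $F$ \cite{Sh1}. Hence
both functors are exact and preserve projective objects. Since $F$ is faithful,
the counit $IF(Y)\to Y$ is onto. Thus every projective object of $\C$ is a
direct summand of $I(X)$ for a projective $X\in\A$.

\section{String nets}\label{s:sn}

Let $\Si$ be a surface and $\mathbf X$ a finite set of points of $\partial\Si$
colored by objects of $\A$. A \emph{net} is a graph with coupons embedded in
$\Si$, colored by objects and morphisms of $\A$, whose legs end at $\mathbf X$.
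It is considered up to isotopy. We always require that each component of $\Si$
contain an edge with projective color. A \emph{local relation} is a linear
combination of nets which agree outside a disk, whose evaluation in this disk
is zero, and which have a projective edge not contained in the disk (in the same
component of $\Si$). Following \cite{CGPV}, we let $\Hs(\Si;\mathbf X)$ be the
span of nets modulo local relations.

Suppose that a boundary circle carries a single point, colored by $X$, and write
$\Hs(X)$ for the string-net space, all other data being fixed. A morphism
$f\colon X\to X'$, placed at the end of the leg, gives a map
$f_*\colon\Hs(X)\to\Hs(X')$. We also have maps
$$
\rho_V\colon\Hs(V^*\otimes X\otimes V)\to\Hs(X),
$$
which split the leg into three and join the two outer ones by an arc passing
around the far side of the boundary circle. They are dinatural in $V$, and
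$\rho_W\rho_V=\rho_{W\otimes V}$.

A \emph{marking} $P$ of $\Si$ is a finite set of interior points, each with a
tangent direction and a color $Y_p\in\C$. The next definition is the one in
\cite[Section 7]{Kir}, adapted to our setting.

\begin{definition}
Replace each $p\in P$ by a small hole, with one boundary point colored by
$F(Y_p)$. The space $\Hs(\Si;P)$ is the quotient of the string-net space of the
resulting surface by the relations
\begin{equation}\label{e:pass}
\rho_V(\Ga)=(a_V)_*\Ga,\qquad V\in\A,
\end{equation}
imposed at each hole.
\end{definition}

In other words, a net has a leg ending at each marked point, and an edge may be
moved across this point at the price of crossing under the leg. A point colored
by $\one$ can be erased. Disjoint unions go to tensor products. The following
two lemmas are proved in Section~\ref{s:tech}.

\begin{lemma}\label{l:exact}
The string-net space is a right exact functor of the color of any boundary
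point or marked point.
\end{lemma}

\begin{lemma}\label{l:fill}
The map $u_*$ induces an isomorphism $j$ from the string-net space of a surface
with a boundary circle colored by $X\in\A$ to that of the surface in which this
circle is capped by a disk with a marked point colored by $I(X)$.
\end{lemma}

We will also need a simple way to modify a given net.

\begin{lemma}\label{l:insert}
Let $e\colon R\to\one$ be a nonzero morphism in $\A$, and let $\be$ be an arc
which starts at a point $x$ outside a net $\Ga$ and crosses a projective edge.
By a local relation in a neighborhood of $\be$, the net $\Ga$ is equivalent to
a net which has the coupon $e$ at $x$.
\end{lemma}
\begin{proof}
The tensor product $W$ of the colors crossed by $\be$ is projective, and $e$ is
onto. So $e\otimes\id_W$ has a section $s$, and we replace $\id_W$ by
$(e\otimes\id_W)s$.
\end{proof}

\section{Wilson lines and handles}\label{s:rules}

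In this section surfaces are closed. Let $T\subset\Si\times[0,1]$ be a
$\C$-colored ribbon graph with bottom ends $P$ and top ends $P'$, and let $\Ga$
be a net on $(\Si;P)$. Draw a diagram of $T$, with blackboard framing, on top of
$\Ga$, so that it continues the legs of $\Ga$. Interpret each crossing as the
half-braiding of the upper strand. This gives a net $T\cdot\Ga$ on $(\Si;P')$.

\begin{lemma}\label{l:action}
This construction defines a linear map $\Hs(\Si;P)\to\Hs(\Si;P')$ which depends
only on the isotopy class of $T$. It respects composition of graphs and the
local relations of $\C$ in balls.
\end{lemma}
\begin{proof}
Under generic isotopies of $T$ and $\Ga$, the diagram changes by planar
isotopies and by moves of three kinds. Reidemeister moves within $T$ hold
because $\C$ is ribbon and $F$ is pivotal. A piece of $T$ can be moved over a
piece of $\Ga$, because half-braidings are natural and multiplicative, and
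morphisms of $\C$ commute with them. Moving a strand under a top end of $T$ is
relation \eqref{e:pass}. Each move takes place in a small disk, which does not
contain the projective edge of $\Ga$.

A local relation for either of $\Ga$, $T$ can be shrunk and moved off the other
graph, and then it gives a local relation for $T\cdot\Ga$. The two sides of
\eqref{e:pass} at a point of $P$ become isotopic once the leg is continued by
$T$. Compatibility with composition is clear.
\end{proof}

We now list the rules by which elementary cobordisms are to act on string nets.
Handles are attached away from the marked points, which are continued by
vertical Wilson lines.

\begin{itemize}
\item[(D)] A diffeomorphism transports the net.
\item[(W)] A ribbon graph $T$ in a cylinder acts by $\Ga\mapsto T\cdot\Ga$.
\item[(H1)] For a 1-handle, choose a net which avoids the two attaching disks
and has an edge of projective color $W$ running alongside one of them. Add the
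belt circle of the handle, colored by $G$, and join it to this edge by the
coupon $c_W$.
\item[(H2)] For a 2-handle attached along a curve $\ga$, choose a net $\Ga$ such
that the tensor product $W$ of the colors crossing $\ga$ is projective. Cut
$\Ga$ along $\ga$, put the two factors of $\Omega_W$ in the two new disks, and
sum. We denote the result by $\cut_\ga\Ga$.
\item[(H3)] For a 3-handle, attached along an unmarked sphere, cut open an edge
of projective color $W$ on this sphere to get $f\in\End(W)$, and replace the net
on the sphere by the number $\mt_W(f)$.
\end{itemize}

Nets of the required form span the string-net space, since a projective edge can
be brought anywhere by fusing it with the edges in its way. We do not assume
that the handle rules are independent of choices when $P\neq\varnothing$; this
will follow from Theorem~\ref{t:main}. For unmarked surfaces we use the
following result. A cobordism is called \emph{non-compact} if each of its
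components has nonempty incoming boundary.

\begin{theorem}[\cite{CGPV}]\label{t:CGPV}
Rules \textup{(D)} and \textup{(H1)--(H3)} define a symmetric monoidal functor
$\Si\mapsto\Hs(\Si)$ on the category of unmarked closed surfaces and
non-compact cobordisms.
\end{theorem}

A \emph{filling} of $\Si$ is a disjoint union $H$ of handlebodies, regarded as a
cobordism from $\Si$ to $\varnothing$. By the theorem, it defines a functional
$\Ga\mapsto\<\Ga\>_H$ on $\Hs(\Si)$; this is the handlebody invariant of
\cite{CGPT}. If $\ga$ is a meridian of $H$ (i.e., bounds a disk in $H$) and $H'$
is obtained by cutting $H$ along this disk, then
$\<\Ga\>_H=\<\cut_\ga\Ga\>_{H'}$.

\begin{lemma}\label{l:onto}
Every net on the surface obtained from $\Si$ by surgery along $\ga$ is
equivalent to one of the form $\cut_\ga\Ga$. The equivalence uses only local
relations near two arcs, which join the new disks to projective edges and can be
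chosen freely. In particular, $\<\,\cdot\,\>_H\neq0$ for every filling $H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:insert}, we can make the coupon $\varepsilon$ appear in one of
the new disks, and the coupon $\eta^*$ (that is, $\eta$ rotated) in the other.
Remove these coupons and join the two ends by an edge colored by $P_\one$ that
crosses $\ga$. Since $\Omega_{P_\one}=\eta\otimes\varepsilon$, this is the
required $\Ga$. The last claim follows by cutting $H$ into balls, since
$\mt\neq0$.
\end{proof}

Now let $T$ be a $\C$-colored ribbon graph in $H$ with ends $P$. Push it into a
collar of $\Si$. For a net $\Ga$ on $(\Si;P)$, we obtain a net $T\cdot\Ga$ on
the unmarked surface $\Si$.

\begin{lemma}\label{l:slide}
The number $\<T\cdot\Ga\>_H$ depends only on the class of $\Ga$ and on the
isotopy class of $T$ in $H$. It respects the local relations of $\C$ in balls.
\end{lemma}
\begin{proof}
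The complement of a spine of $H$ is a collar. By Lemma~\ref{l:action}, it is
enough to consider a strand of $T$, colored by $Y$, which passes through an edge
of the spine. This replaces the strand by its band sum with the meridian $m$
dual to that edge, drawn above all other strands. We may assume that a
projective edge of $\Ga$ crosses $m$. Cut both diagrams along a parallel copy of
$m$. The detour made by the strand now encircles a single coupon $x_i$ or $x^i$,
and passes over all edges attached to it. By naturality of $\sigma_{Y,-}$, the
detour can be removed, so the two cut diagrams are equivalent. The last claim
follows because any ball can be moved into the collar.
\end{proof}

\section{Reshetikhin--Turaev model}\label{s:RT}

We recall what we need from \cite{DGGPR}. Let $\Cob$ be the category whose
objects are closed marked surfaces, and whose morphisms are cobordisms $M$ with
a $\C$-colored ribbon graph $T$ which are \emph{admissible}: every component of
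$M$ disjoint from the incoming boundary contains an edge with projective color.
(We treat a negatively oriented marked point as a positive one with the dual
color.) In the extended version of this category, a surface also carries a
Lagrangian $\la\subset H_1(\Si;\mathbb R)$ and a cobordism carries an integer
weight. Under composition, the weights add and a Maslov index $\mu$ is
subtracted.

An integral of $L$ determines the normalization of the modified trace of $\C$
and two nonzero stabilization coefficients $\De_\pm$. Choose $\DD$ with
$\DD^2=\De_+\De_-$, and put $\de=\De_+/\DD$.

\begin{theorem}[{\cite[Theorem 1.1 and Section 4]{DGGPR}}]\label{t:RT}
These data define a symmetric monoidal functor $\ZRT$ from the extended category
to $\Vect$, with the following properties.
\begin{enumerate}
\item Raising the weight by $1$ multiplies the operator by $\de$.
\item The operators respect the local relations of $\C$ in balls.
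\item If $\Si$ is connected of genus $g$ and has marked points colored by
$Y_1,\dots,Y_n$, then, naturally in the colors,
$$
\ZRT(\Si;P)\simeq\Hom_\C(L^{\otimes g}\otimes Y_1\otimes\dots\otimes
Y_n,\one)^*.
$$
\item If $M$ is any connected cobordism from $\varnothing$ to a possibly
disconnected surface $\Si$, then $\ZRT(\Si;P)$ is spanned by the vectors
$\ZRT(M,T)$, where $T$ runs over admissible ribbon graphs in $M$.
\end{enumerate}
\end{theorem}

Part (4) is Proposition~4.11 of \cite{DGGPR}, combined with the red-to-blue
operation of that paper, which turns an admissible bichrome graph in a connected
cobordism into an ordinary ribbon graph. Weights are zero unless stated
otherwise. If $\de=1$, then cylinders identify the spaces attached to different
Lagrangians, and $\ZRT$ becomes a functor on $\Cob$.

Call a marking \emph{projective} if every component of the surface contains a
point with projective color.

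\begin{lemma}\label{l:dense}
Let $M$ be a connected cobordism from $\Si$ to $\Si'$, and let $P$ be a
projective marking of $\Si$. Then for any $P'$, the operators $\ZRT(M,T)$ span
the space of all linear maps $\ZRT(\Si;P)\to\ZRT(\Si';P')$.
\end{lemma}
\begin{proof}
Since $P$ is projective, both bent cylinders over $(\Si;P)$ are admissible, so
this object is dualizable. Hence the space of linear maps is the state space of
$\overline\Si\sqcup\Si'$. Apply Theorem~\ref{t:RT}(4) to $M$, regarded as a
cobordism from $\varnothing$ to this surface.
\end{proof}

For a filling $H$, let $\Sk(H;P)$ be the span of ribbon graphs in $H$ with ends
$P$, modulo isotopy and the local relations of $\C$ in balls.

\begin{lemma}\label{l:skein}
If $\Si$ is connected and $P$ is projective, then $T\mapsto\ZRT(H,T)$ is an
isomorphism $\Sk(H;P)\to\ZRT(\Si;P)^*$.
\end{lemma}
\begin{proof}
The map is onto by Lemma~\ref{l:dense}. Write $H$ as a ball with $g$ handles,
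and let $Y$ be the tensor product of the colors of $P$. Any graph is equivalent
to one with a single strand $U_k$ through the $k$th handle and a single coupon,
which lies in $\Hom_\C(Y,\bigotimes_kU_k^*\otimes U_k)$. Morphisms can be slid
through the handles, so $\Sk(H;P)$ is a quotient of the coend of these spaces.
As $Y$ is projective, this coend is $\Hom_\C(Y,L^{\otimes g})$. Since $L\simeq
L^*$, it has the same dimension as $\ZRT(\Si;P)$.
\end{proof}

\section{RT=string nets}\label{s:main}

We can now state our main result.

\begin{theorem}\label{t:main}
Let $\A$ be a spherical finite tensor category and $\C=Z(\A)$.
\begin{enumerate}
\item One has $\De_+=\De_-$. Thus we may take $\DD=\De_+$, and then $\de=1$.
\item There is a unique symmetric monoidal functor $\Zs\colon\Cob\to\Vect$ which
assigns $\Hs(\Si;P)$ to each marked surface and obeys rules \textup{(D)},
\textup{(W)} and \textup{(H1)--(H3)}.
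\item For $\DD=\De_+$, there is a canonical isomorphism of symmetric monoidal
functors
$$
\Th\colon\Zs\simeq\ZRT .
$$
\end{enumerate}
\end{theorem}

We deduce the theorem from the following four lemmas.

\begin{lemma}\label{l:main1}
Let $\Si$ be connected, with a Lagrangian $\la$, a filling $H$ and a projective
marking $P$. There is a unique linear map
$\Th_{H,\la}\colon\Hs(\Si;P)\to\ZRT(\Si;P,\la)$ such that
\begin{equation}\label{e:Theta}
\ZRT(H,T)\,\Th_{H,\la}(\Ga)=\<T\cdot\Ga\>_H
\end{equation}
for all ribbon graphs $T\subset H$ with ends $P$. These maps are isomorphisms,
and they commute with the action of ribbon graphs in $\Si\times[0,1]$.
\end{lemma}

\begin{lemma}\label{l:main2}
One has $\de^2=1$. If $\de=1$, then $\Th=\Th_{H,\la}$ does not depend on $H$ or
$\la$.
\end{lemma}

In the next two lemmas we assume that $\de=1$.

\begin{lemma}\label{l:main3}
The isomorphisms $\Th$ extend to all closed marked surfaces, in such a way that
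they respect disjoint unions, diffeomorphisms and ribbon graphs in cylinders,
and satisfy \eqref{e:Theta} for every filling.
\end{lemma}

\begin{lemma}\label{l:main4}
Let $N\colon\Si\to\Si'$ be the cobordism defined by a handle of index $1$, $2$
or $3$. Let $\Ga'$ be obtained from a net $\Ga$ by the corresponding rule, with
any choices. Then $\ZRT(N)\,\Th(\Ga)=\Th(\Ga')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) follows from Lemma~\ref{l:main2}, since $\de^2=\De_+/\De_-$. Put
$\Zs(M,T)=\Th^{-1}\ZRT(M,T)\,\Th$. This is a symmetric monoidal functor
isomorphic to $\ZRT$, and it obeys the rules by Lemmas~\ref{l:main3}
and~\ref{l:main4}.

It remains to prove uniqueness. A non-compact cobordism has a Morse function
without critical points of index $0$, and we may assume that the graph avoids
the critical points. So the cobordism is a composition of the elementary ones,
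and the rules determine its operator. In a component with empty incoming
boundary, remove a small ball $B$ around a point of a projective edge. This
leaves a non-compact cobordism, so we only need to determine the vector assigned
to $B$. The marked sphere $O=\partial B$ is dualizable in $\Cob$. Therefore any
symmetric monoidal functor takes its evaluation cobordism $\ev_O$ to a perfect
pairing. Both $\ev_O$ and its composition with $\id\sqcup B$ are non-compact, and
their operators determine the vector of $B$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{l:main1}]
We omit $\la$ from the notation. By Lemma~\ref{l:slide}, the right-hand side of
\eqref{e:Theta} is a linear functional of $T\in\Sk(H;P)$. By
Lemma~\ref{l:skein}, it is given by a unique vector $\Th_H(\Ga)$. If $C$ is a
graph in the cylinder between two projective markings, then
$$
\ZRT(H,T)\ZRT(C)\Th_H(\Ga)=\<T\cdot C\cdot\Ga\>_H=\ZRT(H,T)\Th_H(C\cdot\Ga)
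$$
for all $T$. So $\Th_H$ commutes with $C$.

Next we show that $\Th_H$ is onto. By Lemma~\ref{l:onto}, there is a net on the
unmarked surface with nonzero $\<\,\cdot\,\>_H$. Choose an epimorphism $e\colon
Q\to\one$ in $\C$ with $Q$ projective. By Lemma~\ref{l:insert}, this net can be
written as $e\cdot\Ga_0$, where $\Ga_0$ has one marked point, colored by $Q$.
Then $\Th_H(\Ga_0)\neq0$ by \eqref{e:Theta}. By Lemma~\ref{l:dense}, the vectors
$\ZRT(C)\Th_H(\Ga_0)=\Th_H(C\cdot\Ga_0)$ span $\ZRT(\Si;P)$, for every
projective $P$.

Suppose that $P$ is a single point colored by $I(X)$, with $X$ projective. In
this case $\dim\Hs(\Si;P)\le\dim\ZRT(\Si;P)$ by Lemma~\ref{l:dim} below, so
$\Th_H$ is an isomorphism. Modulo local relations in the cylinder, any
projective marking is isomorphic to a single point with projective color, and
hence is a retract of a marking of the above form. Thus $\Th_H$ is always an
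isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main2}]
For two fillings $H$ and $H'$, the operators $\Th_{H',\la}\Th_{H,\la}^{-1}$
commute with all graphs in the cylinder. By Lemma~\ref{l:dense},
$$
\Th_{H',\la}=c_\la(H,H')\,\Th_{H,\la}
$$
for a scalar $c_\la(H,H')\in\kk^\times$ which does not depend on $P$. Formula
\eqref{e:Theta} is natural under diffeomorphisms $f$, so
\begin{equation}\label{e:cocycle}
c_\la(H,H'')=c_\la(H,H')\,c_\la(H',H''),\qquad
c_{f\la}(fH,fH')=c_\la(H,H').
\end{equation}

Let $\la_H$ be the kernel of $H_1(\Si;\mathbb R)\to H_1(H;\mathbb R)$, and let
$J$ be the operator of the cylinder from $(\Si,\la)$ to $(\Si,\la')$. The
composition of this cylinder with $H$ is $H$ with weight $-\mu(\la,\la',\la_H)$.
So \eqref{e:Theta} gives
\begin{equation}\label{e:J}
J\,\Th_{H,\la}=\de^{-\mu(\la,\la',\la_H)}\,\Th_{H,\la'},
\end{equation}
and therefore
\begin{equation}\label{e:maslov}
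c_{\la'}(H,H')=\de^{\mu(\la,\la',\la_{H'})-\mu(\la,\la',\la_H)}\,c_\la(H,H').
\end{equation}

Now let $\Si$ be the torus. For a slope $a$, let $H_a$ be the solid torus with
meridian $a$, and let $\la_a$ be its Lagrangian. Diffeomorphisms act
transitively on ordered pairs $(a,b)$ of slopes which intersect once. Hence the
number $c=c_{\la_a}(H_a,H_b)$ is the same for all such pairs. Take $d=a\pm b$;
this slope intersects both $a$ and $b$ once. By \eqref{e:cocycle},
$c_{\la_a}(H_b,H_d)=c/c=1$. By \eqref{e:maslov},
$$
c=c_{\la_b}(H_b,H_d)=\de^{\mu(\la_a,\la_b,\la_d)}.
$$
The two choices of $d$ give the Maslov indices $1$ and $-1$. Thus
$\de=\de^{-1}$.

Assume that $\de=1$, and let $\Si$ be any connected surface. By \eqref{e:J}, the
Lagrangian plays no role. By \eqref{e:cocycle}, the function $\chi(f)=c(H,fH)$
is a homomorphism from the mapping class group of $\Si$ to $\kk^\times$. A Dehn
twist along a meridian of $H$ extends over $H$, so $\chi$ is trivial on it.
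Every simple closed curve can be taken to a meridian by a diffeomorphism, so
every Dehn twist is conjugate to one of these. Since Dehn twists generate the
group, $\chi=1$. Finally, every filling has the form $fH$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main3}]
Let $\Si$ be connected and $P$ arbitrary. Choose an exact sequence $Q_1\to
Q\xrightarrow{e}\one\to0$ in $\C$ with $Q_1$ and $Q$ projective. Add to $P$ a
point $q$ colored by $Q$, and call the new marking $P^+$. Both $\Hs$ and $\ZRT$
are right exact in the color of $q$, by Lemma~\ref{l:exact} and
Theorem~\ref{t:RT}(3). So the isomorphism $\Th$ for $P^+$ descends to an
isomorphism for $P$, which is characterized by
$$
\Th(e\cdot\Ga)=\ZRT(e)\,\Th(\Ga).
$$
For projective $P$ it agrees with the previous one.

Let $C$ be a graph from $P$ to $P'$. Add to it any strand colored by $Q$ which
joins the auxiliary points $q$ and $q'$, and call the result $C^+$. A strand with
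a free end can be retracted, so $e\circ C^+$ is isotopic to $C\circ e$. Since
$\Th$ commutes with $C^+$ and $e$, and $e$ acts surjectively, $\Th$ commutes with
$C$. Taking $C$ to be the identity, we see that $\Th$ does not depend on $q$.
Compatibility with diffeomorphisms follows from Lemma~\ref{l:main2}, and
\eqref{e:Theta} for $P$ follows from \eqref{e:Theta} for $P^+$. For disconnected
$\Si$, we take the tensor product over the components.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main4}]
For index $3$, the claim is \eqref{e:Theta} for a ball with the empty graph.

For index $1$ or $2$, we may assume that the marking is projective on both $\Si$
and $\Si'$. Indeed, by Lemma~\ref{l:insert} we can create auxiliary points
colored by $Q$ and capped by $e$, using arcs which avoid the region where the
rule is applied; and $e$ commutes with $\Th$, with $\ZRT(N)$ and with the rule.

Suppose that $\Si'$ has a filling $H'$ with the following two properties.
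\begin{itemize}
\item[(a)] $H=H'\circ N$ is a filling of $\Si$.
\item[(b)] Every ribbon graph in $H'$ is isotopic to a graph $T$ in the collar
whose diagram avoids the region of $\Si'$ where the rule was applied.
\end{itemize}
A graph $T$ as in (b) can also be regarded as a graph in the collar of $H$. The
rule can be applied to $T\cdot\Ga$ with the same choices, and it gives
$T\cdot\Ga'$. The net $T\cdot\Ga$ has no marked points, so by
Theorem~\ref{t:CGPV} and \eqref{e:Theta},
\begin{align*}
\ZRT(H',T)\ZRT(N)\Th(\Ga)&=\ZRT(H,T)\Th(\Ga)=\<T\cdot\Ga\>_H\\
&=\<T\cdot\Ga'\>_{H'}=\ZRT(H',T)\Th(\Ga').
\end{align*}
By Lemma~\ref{l:dense}, applied to each component, the functionals $\ZRT(H',T)$
separate vectors. This proves the claim whenever such an $H'$ exists.

\emph{Index $2$.} Any filling $H'$ will do: $H$ is obtained from it by attaching
a 1-handle, and the region in (b) consists of two disks.

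\emph{Index $1$, both attaching disks in the same component.} Let $b$ be the belt
circle. Choose a simple closed curve $m\subset\Si'$ which crosses $b$ once, and a
filling $H'$ in which $m$ is a meridian. The 2-handle attached along $m$ cancels
$N$, which gives (a). To prove (b), push the graph into the collar and consider
its highest intersection point with the annulus $b\times[0,1)$. Drag the strand
through this point up and along the annulus to $m\cap b$, and then slide it over
the disk bounded by $m$. This removes the intersection point and creates no new
ones. By induction, the diagram can be made disjoint from $b$, and hence from a
regular neighborhood of $b$ which contains the coupon $c_W$.

\emph{Index $1$, attaching disks in different components.} Form the connected sum
of these two components, away from the attaching disks and the marked points.
Call the resulting surface $\widetilde\Si$, and let $\ga$ be the neck of the
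connected sum. Then $\Si$ is obtained from $\widetilde\Si$ by attaching a
2-handle $N_\ga$. By Lemma~\ref{l:onto}, we may replace $\Ga$ by
$\cut_\ga\widetilde\Ga$, without changing the net in the region where rule (H1)
is applied. Let $\widetilde N$ be our 1-handle, attached to $\widetilde\Si$, and
let $\widetilde\Ga'$ be the result of applying (H1) to $\widetilde\Ga$. The two
handles are disjoint, so they commute. By the two previous cases,
$$
\ZRT(N)\Th(\Ga)=\ZRT(N_\ga)\ZRT(\widetilde N)\Th(\widetilde\Ga)
=\Th(\cut_\ga\widetilde\Ga')=\Th(\Ga').\qedhere
$$
\end{proof}

\begin{corollary}
The TQFT of \cite{CGPV} is isomorphic to the restriction of $\ZRT$ to unmarked
surfaces and non-compact cobordisms without Wilson lines. In particular, up to
isomorphism it depends only on the ribbon category $Z(\A)$.
\end{corollary}
\begin{proof}
It is given by the same rules as the restriction of $\Zs$.
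\end{proof}

\begin{remark}\label{r:sharp}
The hypotheses of Theorem~\ref{t:main} are needed. For any pivotal finite tensor
category, $\Hs(S^2)^*$ is the space of two-sided modified traces on projective
objects \cite{CGPV}. So if the category is not spherical, then $\Hs(S^2)=0$. The
identity of a nonempty surface $\Si$ factors through $\Si\sqcup S^2$ by
non-compact cobordisms, so in this case the nonzero string-net spaces cannot be
state spaces of a TQFT. Admissibility cannot be dropped either: by \cite{CGPV},
the functor of Theorem~\ref{t:CGPV} extends to all cobordisms only if $\A$ is
semisimple of nonzero dimension.
\end{remark}

\section{Extended theory: boundaries and corners}\label{s:extended}

Let $\Si$ be a surface with parametrized boundary. By fusing legs, we may assume
that each boundary circle carries one point, colored by $X_a\in\A$. Let
$\widehat\Si$ be the closed surface obtained by capping the circles by disks,
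with marked points colored by $I(X_a)$.

If $X$ is projective, every net on an annulus with boundary values $X$ and $X'$
is equivalent to one with a single coupon $\varphi\colon X\to V^*\otimes
X'\otimes V$, whose $V$ strand goes around the annulus. Let
$\widehat\varphi\colon I(X)\to I(X')$ be the morphism adjoint to $i_V\varphi$.

To describe gluing, define $r\colon FI(X)\to X$ by
$$
r\circ i_V=\sum_ix_i^*\otimes\id_X\otimes x^i,\qquad
\Omega_V=\sum_ix_i\otimes x^i,
$$
for projective $V$. This family is dinatural because $\Omega$ is natural, so $r$
is well defined. Let $e_X\colon I(X)\otimes I(X^*)\to\one$ be the morphism of
$\C$ which corresponds to $r$ under the adjunction isomorphism
$$
\Hom_\C(I(X)\otimes I(X^*),\one)\simeq\Hom_\A(FI(X)\otimes X^*,\one)\simeq
\Hom_\A(FI(X),X).
$$

Finally, a \emph{cobordism with corners} $M\colon\Si\to\Si'$ is a 3-manifold with
boundary $\overline\Si\cup(\partial\Si\times[0,1])\cup\Si'$. We require each
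component of $M$ to meet $\Si$. Filling the side boundary by solid cylinders,
with Wilson lines $I(X_a)$ along their axes, we get a morphism $\widehat M$ of
$\Cob$.

\begin{theorem}\label{t:main2}
The map $\Th j$ is an isomorphism
$$
\Hs(\Si;\{X_a\})\simeq\ZRT(\widehat\Si;\{I(X_a)\})
$$
with the following properties.
\begin{enumerate}
\item Attaching an annulus with the net $\varphi$ corresponds to the coupon
$\widehat\varphi$.
\item Gluing two boundary circles colored by $X$ and $X^*$, with $X$ projective,
corresponds to the cobordism which joins the two caps by a 1-handle, the two
Wilson lines running through the handle and meeting in the coupon $e_X$.
\item For a cobordism with corners $M$, the operator given by rules \textup{(D)}
and \textup{(H1)--(H3)} does not depend on the handle decomposition, and
corresponds to $\ZRT(\widehat M)$. These operators commute with attaching annuli
and with gluing along circles.
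\end{enumerate}
\end{theorem}
\begin{proof}
The map is an isomorphism by Lemma~\ref{l:fill} and Theorem~\ref{t:main}.

(1) Attaching the annulus takes $\Ga$ to $\rho_V\varphi_*\Ga$. By \eqref{e:pass}
and \eqref{e:action},
$$
j\rho_V\varphi_*\Ga=(i_V\varphi)_*\Ga=\widehat\varphi_*\,j\Ga .
$$

(2) Apply rules (H1) and (W) to $j\Ga$, using the leg colored by $X$ as the
projective edge. Outside the annulus formed by the handle and the two caps, we
get $\Ga$. Inside it, we get the belt circle, colored by $G$, and one strand
which crosses the annulus. This strand starts with color $X$, meets the coupon
$c_X$, passes through $u$, crosses over the belt circle, and returns to color $X$
through $r$. By \eqref{e:action} and the definition of $r$,
$$
(\id_G\otimes r)\,\sigma_{I(X),G}\,(u\otimes\id_G)
=\sum_ix_i\otimes\id_X\otimes x^i\colon X\otimes G\to G\otimes X .
$$
Thus the belt circle is cut open by $\Omega_G$ at the crossing. (If it is oriented
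the other way, we use the compatibility of $\Omega$ with duality.) Retract its
two ends towards $c_X$ and apply \eqref{e:chromatic}. What remains is a plain
strand colored by $X$, so the result is the glued net.

(3) A handle decomposition of $M$ relative to $\Si$ and the side boundary gives
one of $\widehat M$, with vertical Wilson lines. The rules are applied away from
the boundary, so they commute with $j$, with attaching annuli and with gluing.
By Theorem~\ref{t:main}, their composition corresponds to $\ZRT(\widehat M)$.
\end{proof}

\begin{remark}
This is an extension to a 3-2-1 theory in the sense of \cite{Kir}, where
boundary circles are continued by tubes. De Renzi \cite{DR} has extended $\ZRT$
to a symmetric monoidal 2-functor. We do not carry out the comparison of
coherence data that would turn Theorem~\ref{t:main2} into an equivalence with his
2-functor.
\end{remark}

\section{Technical lemmas}\label{s:tech}

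Here we prove the three statements which were postponed. Results close to the
first two can be found in \cite{Kir,MSWY,BH,RST}; we include proofs for the form
in which we use them.

\begin{proof}[Proof of Lemma~\ref{l:exact}]
First consider a boundary point of an unmarked surface. Let
$X_1\xrightarrow{a}X_0\xrightarrow{b}X\to0$ be exact, and let $E$ be the cokernel
of $a_*\colon\Hs(X_1)\to\Hs(X_0)$. We construct an inverse of the map
$E\to\Hs(X)$ induced by $b$.

Let $\ell$ be a short terminal segment of the leg. A \emph{bridge} for a net
$\Ga$ is an embedded arc $\be$, transversal to $\Ga$, which begins by crossing
$\ell$ from left to right, does not meet $\ell$ again, and ends by crossing a
projective edge. The edges it crosses have total color $X\otimes W$, with $W$
projective. Choose a section $s$ of $b\otimes\id_W$, insert it as a coupon along
$\be$, and recolor the end of the leg by $X_0$. This gives a net $\Ga_\be$ with
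$b_*\Ga_\be=\Ga$. Moreover, for any net $\Ga_0$ with leg $X_0$,
\begin{equation}\label{e:bridge}
(b_*\Ga_0)_\be=\Ga_0\quad\text{in }E .
\end{equation}
Indeed, $s(b\otimes\id_W)-\id$ is annihilated by $b\otimes\id_W$, so it factors
through $a\otimes\id_W$, because $X_0\otimes W$ is projective.

We claim that the class of $\Ga_\be$ in $E$ is independent of the choices.
Suppose first that $\be$ and $\be'$ are disjoint, with $\be'$ closer to the end
of the leg. By \eqref{e:bridge}, $\Ga_\be=(b_*\Ga_\be)_{\be'}$. In the latter net
the coupons $s$ and $b$ cancel, leaving $\Ga_{\be'}$. In particular, the choice
of $s$ does not matter. If $\be$ and $\be'$ intersect, let $x$ be the last
intersection point along $\be'$. The arc which runs alongside $\be$ up to $x$,
and then alongside $\be'$, is a bridge. It is disjoint from $\be$ and meets
$\be'$ fewer times than $\be$ does. The claim follows by induction.

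For any local relation, there is a bridge which avoids its disk, since there is
a projective edge not contained in the disk. Hence $\Ga\mapsto\Ga_\be$ is a
well-defined map $\Hs(X)\to E$, and it is the required inverse.

With marked points, the string-net space is by \eqref{e:pass} the cokernel of a
natural map between direct sums of functors of the kind just considered. Since
$F$ is exact, these functors are right exact in every color, and so is the
cokernel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fill}]
By Lemma~\ref{l:exact}, $\Hs(FI(X))=\int^V\Hs(V^*\otimes X\otimes V)$. So there
is a map $\rho\colon\Hs(FI(X))\to\Hs(X)$ with $\rho\circ(i_V)_*=\rho_V$. We check
that it respects relation \eqref{e:pass}. By right exactness, it suffices to do
this for $\Ga=(\id\otimes i_W\otimes\id)_*\Ga_1$. Using \eqref{e:action}, we get
$$
\rho(\rho_V\Ga)=\rho_W\rho_V\Ga_1=\rho_{W\otimes V}\Ga_1=\rho((a_V)_*\Ga).
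$$
Clearly $\rho j=\rho_\one=\id$. Conversely, modulo \eqref{e:pass} we have
$$
j\rho_V\Ga=\rho_V(\id\otimes u\otimes\id)_*\Ga
=\bigl(a_V(\id\otimes u\otimes\id)\bigr)_*\Ga=(i_V)_*\Ga,
$$
so $j\rho=\id$.
\end{proof}

\begin{lemma}\label{l:dim}
Let $\Si$ be closed and connected, and let $P$ be one point colored by $I(X)$,
with $X\in\A$ projective. Then $\dim\Hs(\Si;P)\le\dim\ZRT(\Si;P)$.
\end{lemma}
\begin{proof}
Put $K=\int^{V,W\in\A}V^*\otimes W^*\otimes V\otimes W$. We first show that
$F(L)\simeq K$, following \cite{BV}. Let $B(Y,W)$ be a functor which is
contravariant in $Y\in\C$ and covariant in $W\in\A$. The unit and counit of the
adjunction give mutually inverse bijections between dinatural transformations out
of $B(Y,FY)$ and those out of $B(IW,W)$. Hence
$$
F(L)=\int^{Y}F(Y)^*\otimes F(Y)\simeq\int^WFI(W)^*\otimes W .
$$
The functor $W\mapsto I(W^*)^*$ is right adjoint to $F$, and so is isomorphic to
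$I$. Therefore $I(W)^*\simeq I(W^*)$, and the last coend is $K$.

Let $g$ be the genus of $\Si$. By Lemma~\ref{l:fill}, $\Hs(\Si;P)$ is the
string-net space of a disk with $2g$ bands, with one boundary point colored by
$X$. Any net is equivalent to one with a single edge along each band and a single
coupon, which lies in
$$
\Hom_\A\Bigl(\one,\ \bigotimes_{k=1}^g(V_k^*\otimes W_k^*\otimes V_k\otimes
W_k)\otimes X\Bigr).
$$
Morphisms can be slid along the bands, and the functor $\Hom_\A(\one,-\otimes X)$
is exact. So $\Hs(\Si;P)$ is a quotient of $\Hom_\A(\one,K^{\otimes g}\otimes
X)$. By non-degeneracy of $\mt$, this space is dual to
$$
\Hom_\A(K^{\otimes g}\otimes X,\one)\simeq\Hom_\C(L^{\otimes g}\otimes
I(X),\one),
$$
which is $\ZRT(\Si;P)^*$ by Theorem~\ref{t:RT}(3).
\end{proof}

\begin{thebibliography}{DGGPR}

\bibitem[Bal]{Bal} B.~Balsam, \emph{Turaev--Viro invariants as an extended TQFT
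II, III}, arXiv:1010.1222, arXiv:1012.0560.

\bibitem[Bar]{Bar} B.~Bartlett, \emph{Three-dimensional TQFTs via string-nets and
two-dimensional surgery}, arXiv:2206.13262.

\bibitem[BCG]{BCG} N.~Bridges, S.~Cui, N.~Geer, \emph{Chromatic spherical and
renormalized Reshetikhin--Turaev invariants for Drinfeld centers},
arXiv:2611.06708.

\bibitem[BH]{BH} J.~Brown, B.~Ha\"ioun, \emph{Skein categories in non-semisimple
settings}, arXiv:2406.08956.

\bibitem[BV]{BV} A.~Brugui\`eres, A.~Virelizier, \emph{Quantum double of Hopf
monads and categorical centers}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[BW]{BW} A.~Brochier, L.~Woike, \emph{A classification of modular
functors via factorization homology}, arXiv:2212.11259.

\bibitem[CGPT]{CGPT} F.~Costantino, N.~Geer, B.~Patureau-Mirand, V.~Turaev,
\emph{Kuperberg and Turaev--Viro invariants in unimodular categories}, Pacific J.
Math. \textbf{306} (2020).

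\bibitem[CGPV]{CGPV} F.~Costantino, N.~Geer, B.~Patureau-Mirand, A.~Virelizier,
\emph{Non-compact $(2+1)$-TQFTs from non-semisimple spherical categories},
arXiv:2302.04509.

\bibitem[DGGPR]{DGGPR} M.~De Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand,
I.~Runkel, \emph{3-dimensional TQFTs from non-semisimple modular categories},
Selecta Math. \textbf{28} (2022), arXiv:1912.02063.

\bibitem[DR]{DR} M.~De Renzi, \emph{Extended TQFTs from non-semisimple modular
categories}, arXiv:2103.04724.

\bibitem[GKP]{GKP} N.~Geer, J.~Kujawa, B.~Patureau-Mirand, \emph{M-traces in
(non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25}
(2022).

\bibitem[Kir]{Kir} A.~Kirillov, Jr., \emph{String-net model of Turaev--Viro
invariants}, arXiv:1106.6033.

\bibitem[KL]{KL} T.~Kerler, V.~Lyubashenko, \emph{Non-semisimple topological
quantum field theories for 3-manifolds with corners}, Lecture Notes in Math.
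\textbf{1765}, Springer, 2001.

\bibitem[MSWY]{MSWY} L.~M\"uller, C.~Schweigert, L.~Woike, Y.~Yang, \emph{The
Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets},
Adv. Math. \textbf{488} (2026), 110770, arXiv:2312.14010.

\bibitem[Rei]{Rei} J.~Reina, \emph{Chromatic spherical invariant and Hennings
invariant of 3-dimensional manifolds}, 2026.

\bibitem[Rob]{Rob} J.~Roberts, \emph{Skeins and mapping class groups}, Math.
Proc. Cambridge Philos. Soc. \textbf{115} (1994).

\bibitem[RST]{RST} I.~Runkel, C.~Schweigert, Y.~H.~Tham, \emph{Excision for
spaces of admissible skeins}, arXiv:2407.09302.

\bibitem[RW]{RW} I.~Runkel, Y.~Wang, \emph{Non-semisimple open-closed 3d TFT},
arXiv:2608.08057.

\bibitem[Sh1]{Sh1} K.~Shimizu, \emph{On unimodular finite tensor categories},
Int. Math. Res. Not. (2017).

\bibitem[Sh2]{Sh2} K.~Shimizu, \emph{Ribbon structures of the Drinfeld center of
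a finite tensor category}, Kodai Math. J. \textbf{46} (2023).

\bibitem[SS]{SS} T.~Shibata, K.~Shimizu, \emph{Modified traces and the Nakayama
functor}, Algebr. Represent. Theory \textbf{26} (2023).

\bibitem[TVi]{TVi} V.~Turaev, A.~Virelizier, \emph{On two approaches to
3-dimensional TQFTs}, arXiv:1006.3501.

\end{thebibliography}

\end{document}
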